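\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\sphere{\mathbb{S}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\supp{\operatorname{supp}}
\newcommand\ep{\epsilon}
\newcommand\pa{\partial}
\newcommand\CI{\mathcal{C}^\infty}
\newcommand\dCI{\dot{\mathcal{C}}^\infty}
\newcommand\dist{\mathcal{C}^{-\infty}}
\newcommand\WFh{\mathrm{WF}_\hbar}
\newcommand\Psic{\Psi_\hbar^{\mathrm{comp}}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\sH{\mathsf{H}}
\newcommand\even{\mathrm{even}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
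\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[The resolvent on asymptotically hyperbolic spaces]{A short proof of
meromorphic continuation and high energy resolvent estimates on even
asymptotically hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vasy's theorem on the resolvent of an even
asymptotically hyperbolic metric. It covers the meromorphic continuation,
the non-trapping estimates for all real Sobolev orders above the threshold,
and the semiclassically outgoing property. Near infinity, conjugation by a
Fourier multiplier exchanges Sobolev regularity for a shift of the spectral
parameter, and integration by parts then gives an estimate which is uniform
in a half-plane. This one estimate serves both at bounded and at high energy.
We use no microlocal estimates at radial points, no complex absorption or
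hyperbolic energy estimates, and no adjoint problem.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to reprove, by more elementary means, the main
theorem of Vasy's paper \cite{Vasy:AH}. That theorem continues the resolvent
of an even asymptotically hyperbolic space to the complex plane, and
estimates it at high energy if there are no trapped geodesics. We keep the
conjugated operator of \cite{Vasy:AH,Vasy:KdS}, but we estimate it directly
on the original manifold with boundary, where it is degenerate elliptic.

Let $X_0$ be a compact $n$-dimensional manifold with boundary $Y$. A metric
$g_0$ on its interior is {\em even conformally compact} if, for some boundary
defining function $x$ and some product decomposition near $Y$,
\begin{equation}\label{eq:metric}
g_0=\frac{dx^2+k(x^2)}{x^2},
\end{equation}
where $k(\mu)$ is a family of metrics on $Y$, smooth up to $\mu=0$. Taking
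$\mu=x^2$ as boundary defining function gives a new smooth structure, and we
denote the resulting manifold by $X=X_{0,\even}$. The metric is
{\em non-trapping} if each geodesic tends to $Y$ in both time directions.

The continuation of the resolvent is due to Mazzeo and Melrose \cite{MM}, and
Guillarmou \cite{Gui} identified the role of evenness. At high energy,
Cardoso and Vodev \cite{CV} gave bounds on the real axis, and Melrose,
S\'a Barreto and Vasy \cite{MSV} gave bounds in strips for metrics close to
the hyperbolic one. Semiclassical parametrices for general non-trapping
metrics were later built by Chen and Hassell \cite{CH} and by Wang
\cite{Wang}.

Vasy's proof continues the operator past $Y$, where it becomes hyperbolic,
and rests on Melrose's estimates at radial points \cite{Mel}. Its simplest
form known to us is that of Zworski \cite{Zw:revisited} for the continuation,
and of Dyatlov and Zworski \cite[Chapter~5]{DZ} for high energies. There
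complex absorption is replaced by hyperbolic energy estimates. One still
needs two radial estimates, with their regularization arguments, and one
treats both the operator and its adjoint. Warnick \cite{War} obtained the
continuation by physical space methods, in Sobolev spaces of integer order
and without non-trapping estimates. His work is the closest to our treatment
of the boundary.

In the statement, $\dCI(X_0)$ consists of the smooth functions vanishing to
infinite order at $Y$, and $\dist(X_0)$ is its dual. The space $H^s_h(X)$ is
the semiclassical Sobolev space of distributions extendible across $Y$.

\begin{thm*}[The complete version is Theorem~\ref{thm:main}]
For an even conformally compact metric $g_0$, the resolvent
$$
\cR(\sigma)=\Big(\Delta_{g_0}-\frac{(n-1)^2}{4}-\sigma^2\Big)^{-1}:
\dCI(X_0)\to\dist(X_0)
$$
continues meromorphically from $\im\sigma\gg0$ to $\Cx$, and its poles have
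finite rank. If $g_0$ is non-trapping, $C_0>0$ and $s>\frac12+C_0$, then for
$|\im\sigma|<C_0$ and $|\sigma|$ large
\begin{equation}\label{eq:intro}
\|x^{-(n-1)/2+i\sigma}\cR(\sigma)f\|_{H^s_{|\sigma|^{-1}}(X)}
\leq C|\sigma|^{-1}\|x^{-(n+3)/2+i\sigma}f\|_{H^{s-1}_{|\sigma|^{-1}}(X)}.
\end{equation}
\end{thm*}

Theorem~\ref{thm:main} also contains the other assertions of
\cite[Theorem~5.1]{Vasy:AH}, namely the gain of a derivative for compactly
supported $f$ and the outgoing property. With the weight used there, the
estimate holds for all large $\sigma$ with $\im\sigma>-C_0$, so the
restriction $\im\sigma<\delta_0|\re\sigma|$ of \cite{Vasy:AH} is not needed.

We now describe the argument. Put $\lambda=-i\sigma$. Near $Y$ the conjugated
operator $P_\lambda$ is modeled on
$$
L_\lambda=-4\pa_\mu\mu\pa_\mu-4\lambda\pa_\mu+\Delta_k,\qquad\mu\geq0.
$$
For $\re\lambda>-\frac12$, integration by parts gives an $H^1$ estimate in a
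collar of width $\ep$. In this estimate the quantity $Au$, where
$A\approx(1+|\lambda|^2+|D_y|^2)^{1/2}$, comes with a large factor
$\ep^{-1/2}$. The main observation is that for $\Lambda=A-\pa_\mu$ and every
{\em real} $r$,
\begin{equation}\label{eq:idea}
\Lambda^rL_\lambda\Lambda^{-r}=L_{\lambda+r}+\cO(A).
\end{equation}
The large factor absorbs the error. Since $\Lambda^r$ identifies $H^r$ of a
half-space with $L^2$, the $H^1$ estimate implies the $H^s$ estimate for
$s>\frac12-\re\lambda$, uniformly in $\lambda$. On $X$ this leaves only an
$L^2$ error with compact support in the interior. Three steps remain:
\begin{enumerate}
\item Up to a potential, $P_0$ is the Laplacian of a closed manifold of
dimension $n+1$ acting on rotation invariant functions. This supplies the
existence of solutions, and the continuation follows without any
pseudodifferential calculus.
\item At high energy the interior error is removed by applying Fatou's lemma
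to a defect measure.
\item Outgoing bicharacteristics of $P_\lambda$ leave $X$ in finite time.
Hence Duhamel's formula gives the outgoing property.
\end{enumerate}

The ingredients have the following origins. The two multipliers in
Lemma~\ref{lemma:energy} are those of \cite[Section~1.4]{War}, and one of
them is the red-shift multiplier of Dafermos and Rodnianski \cite{DR}. The
fact that $\pa_\mu$ shifts $\lambda$ by one is also used in \cite{War}. Its
fractional analogue is classical for Bessel operators in one variable, and a
model operator of this type is conjugated by Fourier multipliers on the whole
line in \cite[Section~1.2]{GZ}. The operators $\Lambda^r$ are the usual order
reductions on a half-space \cite[Appendix~B.2]{Hor}. The closed manifold in
(i) is the Euclidean section familiar from static horizons \cite{GH}, and the
argument by contradiction in (ii) follows Burq \cite{Burq}. Our contribution
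is the uniform estimate obtained from \eqref{eq:idea}, and the deduction of
the whole theorem from it.

Section~\ref{sec:notation} fixes notation and states the textbook facts we
use. Section~\ref{sec:spaces} contains the geometric computations, and
Section~\ref{sec:analysis} the estimates for $P_\lambda$. We return to the
Laplacian in Section~\ref{sec:results}.

\section{Notation}\label{sec:notation}

Laplacians are non-negative, and $D=-i\pa$. Throughout,
$$
\lambda=-i\sigma,\qquad \tau=\max(1,|\lambda|),\qquad h=\tau^{-1},
$$
so $\re\lambda=\im\sigma$. On $\RR^n$ let
$\|u\|_s=\|(\tau^2+|D|^2)^{s/2}u\|_{L^2}$. Charts transfer this norm to the
double $\tilde X$ of $X$. On $X$, and on the half-space
$\RR^n_+=\{(\mu,y):\mu>0\}$, we take the infimum over all extensions. Then
$\CI(X)$ is dense in $H^s(X)$, and
$$
\|u\|_{H^s_h}=h^s\|u\|_s,\qquad
\|u\|_{s'}\leq C\tau^{s'-s}\|u\|_s\quad(s'\leq s).
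$$
A differential operator of order $m$ in $(\pa,\lambda)$ jointly is bounded
from $\|\cdot\|_s$ to $\|\cdot\|_{s-m}$, uniformly in $\lambda$.

From functional analysis we need the following \cite[Section~19.1]{Hor}. A
bounded operator $T$ between Hilbert spaces satisfying
$\|u\|\leq C\|Tu\|+\|Ku\|$, with $K$ compact, has closed range and finite
dimensional kernel. The index, which may be $-\infty$, is locally constant on
the set of such operators. Also, a holomorphic family of Fredholm operators
on a connected open set, invertible at one point, has a meromorphic inverse
whose singular Laurent coefficients have finite rank \cite[Appendix~C]{DZ}.

The rest of this section is used only at high energy; see \cite{Zw:book} and
\cite[Appendix~E]{DZ}. Let $\Psic$ denote the semiclassical
pseudodifferential operators with compactly supported kernel and compact
microsupport $\WFh'$. For a polynomially bounded family of distributions $u$
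and $\alpha\in T^*X^\circ$, we write $\alpha\notin\WFh^r(u)$ if
$\|Bu\|_{L^2}=\cO(h^r)$ for some $B\in\Psic$ elliptic at $\alpha$. This is
$\WFh^{s,r}$ of \cite{Vasy:AH}, the order $s$ being irrelevant at finite
$\alpha$. Besides the symbol calculus and the elliptic parametrix, we use two
facts.

The first is the existence of {\em defect measures}
\cite[Chapter~5]{Zw:book}. If $u_j$ is bounded in
$L^2_{\mathrm{loc}}(X^\circ)$ and $h_j\to0$, there is a Radon measure
$\nu\geq0$ on $T^*X^\circ$ such that, along a subsequence,
$\langle Bu_j,u_j\rangle\to\int b\,d\nu$ for all $B\in\Psic(X^\circ)$ with
principal symbol $b$. Suppose that $u_j$ is bounded in $H^s_{h_j}(X)$, $s>0$,
and that the density and the length of covectors are smooth on $X$. Then
\begin{equation}\label{eq:defect}
\int\langle\zeta\rangle^{2s}\,d\nu<\infty,\qquad
\|\chi u_j\|_{L^2}^2\to\int|\chi|^2\,d\nu\quad\text{for }
\chi\in\CI_c(X^\circ).
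\end{equation}
Indeed, $\int b^2\langle\zeta\rangle^{2s}\,d\nu\leq
C\sup_j\|u_j\|^2_{H^s_{h_j}}$ for all $b\in\CI_c(T^*X^\circ;[0,1])$, and the
frequencies $|\zeta|\geq R$ contribute $\cO(R^{-s})$ to $\chi u_j$ in $L^2$.

The second is {\em Egorov's theorem} \cite[Chapter~11]{Zw:book}. Let
$Q,B\in\Psic(\tilde X)$, where $Q$ has real principal symbol $q$. As
$Q-Q^*=\cO(h)$, the group $e^{-itQ/h}$ is uniformly bounded on $L^2$ for
bounded $t$. If $f$ is polynomially bounded, then $e^{-itQ/h}Bf$ is
$\cO(h^\infty)$ in $\CI$ microlocally outside $\exp(t\sH_q)\WFh'(B)$,
uniformly for bounded $t$. One often assumes $Q=Q^*$ here, but the proof by
transport equations uses only that $q$ is real and the group is bounded.

\section{Conformally compact spaces}\label{sec:spaces}

\subsection{From the Laplacian to the conjugated operator}
\label{subsec:conj}
As in \cite{Vasy:AH}, fix a real function $\phi\in\CI(X^\circ)$ with
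\begin{equation}\label{eq:phi}
e^\phi=\mu^{1/2}(1+\mu)^{-1/4}\ \text{near}\ Y,\qquad
|d\phi|_{g_0}<1\ \text{on}\ X^\circ.
\end{equation}
To see that one exists, put $\beta=\frac1{4(1+\mu)}$. The first formula gives
$d\phi=(\frac1{2\mu}-\beta)\,d\mu$, of length $1-2\mu\beta<1$. We extend
$\phi$ by composing it with a function which has derivative in $[0,1]$, is
the identity near $-\infty$, and becomes constant before the collar ends.
Define
\begin{equation}\label{eq:P}
P_\lambda=x^{-(n+3)/2}e^{-\lambda\phi}
\Big(\Delta_{g_0}-\frac{(n-1)^2}4+\lambda^2\Big)e^{\lambda\phi}x^{(n-1)/2}.
\end{equation}

In local coordinates $y$ on $Y$ let $J=\sqrt{\det k}$ and
$\gamma=\pa_\mu\log J$. Since $x\pa_x=2\mu\pa_\mu$,
$$
\Delta_{g_0}-\frac{(n-1)^2}4
=-\Big(2\mu\pa_\mu-\frac{n-1}2\Big)^2-4\gamma\mu^2\pa_\mu+\mu\Delta_k.
$$
Conjugation by $x^{(n-1)/2+\lambda}$ adds $\frac{n-1}2+\lambda$ to
$2\mu\pa_\mu$. Hence near $Y$
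$$
(1+\mu)^{-\lambda/4}P_\lambda(1+\mu)^{\lambda/4}
=-4(\pa_\mu+\gamma)\mu\pa_\mu-4\lambda\Big(\pa_\mu+\frac\gamma2\Big)
+\Delta_k-(n-1)\gamma.
$$
Conjugation by $J^{1/2}$ replaces $\pa_\mu$ by $\pa_\mu-\gamma/2$. Writing
$\pa_i=\pa_{y_i}$ and summing over repeated indices, we get
\begin{equation}\label{eq:local}
J^{1/2}P_\lambda J^{-1/2}=M_\lambda+V,
\end{equation}
where $V$ is a smooth function independent of $\lambda$, and
\begin{align}
L_\lambda&=-4\pa_\mu\mu\pa_\mu-4\lambda\pa_\mu-\pa_ik^{ij}\pa_j,\notag\\
M_\lambda&=(1+\mu)^{\lambda/4}L_\lambda(1+\mu)^{-\lambda/4}\label{eq:M}\\
&=L_\lambda+8\mu\beta\lambda\pa_\mu+4(\mu\beta)'\lambda
+4\beta(1-\mu\beta)\lambda^2.\notag
\end{align}
Primes denote $\mu$-derivatives. Thus $P_\lambda$ is a polynomial of degree
two in $(\pa,\lambda)$ whose coefficients are real and smooth on $X$, and
$P_\lambda-P_0$ has order one. We define $L^2(X)$ by the density
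$dm=x^{n+1}|dg_0|$, which equals $\frac12J\,d\mu\,dy$ near $Y$.

\subsection{The operator $P_0$ as a Laplacian}

\begin{lemma}\label{lemma:onto}
For large $t>0$, $P_0+t$ maps $\CI(X)$ onto itself.
\end{lemma}

\begin{proof}
Give $X^\circ\times\sphere^1_\theta$ the metric $x^2(g_0+d\theta^2)$. Near $Y$
this is $|dw|^2+k(|w|^2)$, with $w=xe^{i\theta}\in\Cx$. Adding $\{w=0\}\times
Y$ therefore produces a smooth closed Riemannian manifold $Z$ on which
$\sphere^1$ acts by isometries. A smooth even function of $x$ is a smooth
function of $x^2$, also in the presence of parameters \cite{Whi}. So the
invariant smooth functions on $Z$ are exactly the elements of $\CI(X)$.

On these functions $\Delta_Z$ and $P_0$ have real coefficients and the same
principal symbol $x^{-2}|\zeta|^2_{g_0}$, and both are formally self-adjoint
for $dm$. Their difference is then a multiplication operator, so
$P_0=\Delta_Z+V_0$ with $V_0=P_01\in\CI(X)$. If $V_0+t>0$, then
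$\Delta_Z+V_0+t$ is a bijection of $\CI(Z)$ which commutes with rotations.
\end{proof}

\subsection{Dynamics near the boundary}
Extend the coefficients of $P_\lambda$ to real smooth ones on $\tilde X$, in
any way. If $\re\sigma\to+\infty$ with $\im\sigma$ bounded, then
$h\lambda=-i+\cO(h)$, so $h^2P_\lambda$ has a real semiclassical principal
symbol $p$. Let $\iota$ be the symplectic map $\zeta\mapsto\zeta+d\phi$ of
$T^*X^\circ$. Multiplication by $e^{i\phi/h}$ moves wave front sets and
defect measures by $\iota$. From \eqref{eq:P} and \eqref{eq:M},
\begin{equation}\label{eq:p}
p\circ\iota=x^{-2}(|\zeta|_{g_0}^2-1),\qquad \sH_p\mu=-4\ \text{at}\ \mu=0.
\end{equation}
Let $\Phi_t$ be the geodesic flow on $S^*X^\circ=\{|\zeta|_{g_0}=1\}$. Near
$Y$ we write covectors on $X$ as $\xi\,d\mu+\eta\,dy$.

\begin{lemma}\label{lemma:flow}
Let $g_0$ be non-trapping and $\alpha\in S^*X^\circ$.
\begin{enumerate}
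\item Along $\iota\Phi_{-t}\alpha$, $x$ is comparable to $e^{-t}$ and
$\mu\xi\to1$ as $t\to+\infty$.
\item The forward integral curve of $\sH_p$ from $\iota\alpha$ traverses
$\{\iota\Phi_t\alpha:t\geq0\}$ in finite time, and then crosses into $\mu<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $Y$ write $\Phi_t\alpha=-\rho\,dx/x+\eta\,dy$, so that
$\rho^2+\mu|\eta|_k^2=1$. Hamilton's equations give
$$
\dot x=-\rho x,\qquad \dot\rho=\mu\pa_\mu(\mu|\eta|_k^2),\qquad
\frac d{dt}|\eta|_k^2=\dot\mu\,\pa_\mu|\eta|_k^2=\cO(\mu)|\eta|_k^2.
$$
In particular $\dot\rho\geq0$ for small $\mu$. Since $x\to0$ as
$t\to+\infty$, eventually $\rho\geq c>0$, and $\mu$ decays exponentially. The
third equation then shows that $|\eta|_k$ is bounded. So $\rho=1+\cO(\mu)$,
and $x$ is comparable to $e^{-t}$. By time reversal, $\rho=-1+\cO(\mu)$ and
$x$ is comparable to $e^{-|t|}$ as $t\to-\infty$.

At $\iota\Phi_t\alpha$ we have $\xi=\frac{1-\rho}{2\mu}-\beta$. This proves
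(i), and shows that $\iota\Phi_t\alpha$, $t\geq0$, stays in a compact subset
of $T^*\tilde X$. By \eqref{eq:p}, $\sH_p$ traverses this curve in time
$\frac12\int_0^\infty x^2\,dt<\infty$ and is transversal to $\mu=0$.
\end{proof}

\section{Analysis of the conjugated operator}\label{sec:analysis}

Fix $s>\frac12$ and $0<\delta\leq1$, and let
$$
\Omega=\{\lambda\in\Cx:\ \re\lambda\geq\tfrac12-s+\delta\}.
$$
Constants may depend on $s$ and $\delta$, but not on $\lambda\in\Omega$.

\subsection{Analysis near $Y$}
We first work on $\RR^n_+$. After shrinking the chart, extend $(k^{ij})$ to a
smooth positive definite matrix on $\RR^n$, constant outside a compact set.
For $0<\ep\leq1$ let $\cS_\ep$ be the space of restrictions to $\mu\geq0$ of
Schwartz functions vanishing for $\mu\geq\ep$. In this subsection constants
are also independent of $\ep$.

\begin{lemma}\label{lemma:energy}
There are $N_0\geq1$ and $C$ with the following property. Let $\kappa\in\Cx$
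satisfy $\omega:=\re\kappa+\frac12\geq\delta$, let
$N_0\leq N\leq\omega/\ep$, and let $\|\cdot\|_W$ be the norm of
$L^2(\RR^n_+;W\,d\mu\,dy)$, where $W=(1+\mu)^N$. Then for $U\in\cS_\ep$
$$
\|U'\|_W+N^{1/2}\big(\|\nabla_yU\|_W+(1+|\kappa|)\|U\|_W\big)
\leq C\|L_\kappa U\|_W.
$$
\end{lemma}

\begin{proof}
Put $F=L_\kappa U$. For $0\leq\mu\leq\ep$ we have $W'\geq NW/2$ and
$\mu W'\leq\omega W$. Integration by parts gives
\begin{align*}
-\re\int F\,\overline{U'}\,W
={}&\int(4\omega W-2\mu W')|U'|^2
+\frac12\int(Wk^{ij})'\,\pa_iU\,\overline{\pa_jU}\\
&+\frac12\int_{\mu=0}k^{ij}\,\pa_iU\,\overline{\pa_jU}.
\end{align*}
If $N_0$ is large, the right side is at least
$2\omega\|U'\|_W^2+cN\|\nabla_yU\|_W^2$ with $c>0$. Thus
\begin{equation}\label{eq:first}
2\omega\|U'\|_W\leq\|F\|_W,\qquad N\|\nabla_yU\|_W^2\leq C\|F\|_W^2.
\end{equation}
Similarly,
\begin{align*}
\re\int F\,\overline{\kappa U}\,W
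={}&2\int W'|\kappa U|^2+2\int_{\mu=0}|\kappa U|^2
+4\re\int\mu W'U'\,\overline{\kappa U}\\
&+\re\kappa\int\big(4\mu|U'|^2+k^{ij}\,\pa_iU\,\overline{\pa_jU}\big)W.
\end{align*}
Using $\re\kappa>-\frac12$ and \eqref{eq:first}, we find
$$
N\|\kappa U\|_W^2\leq3\|F\|_W\|\kappa U\|_W+C\|F\|_W^2,
$$
so $N\|\kappa U\|_W^2\leq C\|F\|_W^2$. Finally,
$\int W'|U|^2\leq-2\re\int WU'\overline U$ gives $N\|U\|_W\leq4\|U'\|_W$.
\end{proof}

To pass to real orders, let
$$
A=(\tau^2+|D_y|^2)^{1/2},\qquad\Lambda=A-\pa_\mu.
$$
The symbol $\ell(\xi,\eta)=(\tau^2+|\eta|^2)^{1/2}-i\xi$ of $\Lambda$ has
positive real part, so $\Lambda^r$ is defined for all $r\in\RR$, and it
preserves the Schwartz space. For $r>0$,
$$
\Lambda^{-r}u(\mu,\cdot)=\frac1{\Gamma(r)}\int_0^\infty
t^{r-1}e^{-tA}u(\mu+t,\cdot)\,dt.
$$
Composing with integer powers of $\Lambda$, we see that every $\Lambda^r$
preserves the property of vanishing in $\mu>c$, for any $c$. Hence
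$\Lambda^r$ acts on restrictions to $\RR^n_+$ and preserves $\cS_\ep$. As
$|\ell(\zeta)|^2=\tau^2+|\zeta|^2$, it is an isometry of $H^r(\RR^n)$ onto
$L^2(\RR^n)$ which matches the subspaces of elements vanishing in $\mu>0$.
Passing to quotients,
\begin{equation}\label{eq:norm}
\|u\|_r=\|\Lambda^ru\|_{L^2(\RR^n_+)}.
\end{equation}

We also need a commutator bound. Let $b$ be a constant plus a function in
$\CI_c(\RR^n)$ or in $\CI_c(\RR_\mu)$. Then, uniformly in $\tau\geq1$,
\begin{equation}\label{eq:comm}
\|[\Lambda^r,b]u\|_0\leq C\|u\|_{r-1}.
\end{equation}
Indeed, $\nabla\ell$ is bounded, and between $\zeta$ and $\zeta'$ the
function $|\ell|$ changes at most by a factor $1+|\zeta-\zeta'|$. The mean
value theorem gives
$$
|\ell(\zeta)^r-\ell(\zeta')^r|
\leq C(1+|\zeta-\zeta'|)^{1+|r-1|}|\ell(\zeta')|^{r-1}.
$$
The Fourier transform of $b$ is a measure with finite moments of all orders,
so Young's inequality proves \eqref{eq:comm} on $\RR^n$. It holds on
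$\RR^n_+$ too, because the commutator preserves vanishing in $\mu>0$.

\begin{prop}\label{prop:half}
For all sufficiently small $\ep$, all $\lambda\in\Omega$ and all
$u\in\cS_\ep$,
\begin{equation}\label{eq:half}
\|u\|_s+\ep^{-1/2}\|Au\|_{s-1}\leq C\|M_\lambda u\|_{s-1}.
\end{equation}
\end{prop}

\begin{proof}
Put $r=s-1$ and $v=\Lambda^ru\in\cS_\ep$. We write $\equiv$ for equality up
to a term of norm at most $C\|Av\|_0$ in $L^2(\RR^n_+)$. Since
$[\Lambda^r,\mu]=-r\Lambda^{r-1}$ and $\pa_\mu=A-\Lambda$,
$$
[\Lambda^r,-4\pa_\mu\mu\pa_\mu]u=4r\pa_\mu^2\Lambda^{-1}v
=-4r\pa_\mu v+4r\pa_\mu\Lambda^{-1}Av\equiv-4r\pa_\mu v.
$$
By \eqref{eq:M}, the rest of $M_\lambda$ is a sum of terms $bT$, where $T$ is
one of $\pa_i\pa_j$, $\pa_j$, $\lambda\pa_\mu$, $\lambda$, $\lambda^2$. Only
the values of $b$ in $0\leq\mu\leq1$ matter, so \eqref{eq:comm} applies:
$$
\|[\Lambda^r,bT]u\|_0\leq C\|Tu\|_{r-1}\leq C\|Au\|_r=C\|Av\|_0.
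$$
With $U=(1+\mu)^{-\lambda/4}v$, and since $\lambda\beta v\equiv0$, we
conclude that
\begin{equation}\label{eq:shift}
\Lambda^rM_\lambda u\equiv(M_\lambda-4r\pa_\mu)v
\equiv(1+\mu)^{\lambda/4}L_{\lambda+r}U.
\end{equation}

Apply Lemma~\ref{lemma:energy} with $\kappa=\lambda+r$ and
$N=\frac12(\re\lambda+\delta/\ep)$. Here
$\omega=\re\lambda+s-\frac12\geq\max(\delta,\re\lambda)$, so
$N\ep\leq\omega$. Also $N\geq\delta/(4\ep)\geq N_0$ for small $\ep$. For
$0\leq\mu\leq\ep$, the ratio of $W$ to $|(1+\mu)^{\lambda/4}|^2$ is
$(1+\mu)^{\delta/(2\ep)}$, which lies in $[1,e^{1/2}]$. As
$\tau\leq C(1+|\kappa|)$, the lemma and \eqref{eq:shift} give
$$
\|v'\|_0+\ep^{-1/2}\|Av\|_0\leq C\|\Lambda^rM_\lambda u\|_0+C\|Av\|_0.
$$
For small $\ep$ the last term is absorbed. By \eqref{eq:norm} and
$\|u\|_s=\|\Lambda v\|_0\leq\|v'\|_0+\|Av\|_0$, this is \eqref{eq:half}.
\end{proof}

\subsection{Global estimates}

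\begin{prop}\label{prop:global}
There is $\chi\in\CI_c(X^\circ)$ such that for $\lambda\in\Omega$ and
$u\in\CI(X)$
\begin{equation}\label{eq:global}
\|u\|_s\leq C\big(\|P_\lambda u\|_{s-1}+\tau^s\|\chi u\|_0\big).
\end{equation}
If $\re\lambda$ is sufficiently large, then
\begin{equation}\label{eq:goal}
\|u\|_s\leq C\|P_\lambda u\|_{s-1}.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $u$ is supported in the collar $\mu\leq\ep$. Take a
partition of unity $\psi_l$ on $Y$ subordinate to charts, and put
$u_l=J^{1/2}\psi_lu$ in the $l$th chart. By \eqref{eq:local},
$$
M_\lambda u_l=J^{1/2}\psi_lP_\lambda u
+J^{1/2}\big([\Delta_k,\psi_l]-V\psi_l\big)u.
$$
The last operator has order one, is independent of $\lambda$, and contains no
$\mu$-derivative. Summing \eqref{eq:half} over $l$ therefore gives
$$
\sum_l\big(\|u_l\|_s+\ep^{-1/2}\|Au_l\|_{s-1}\big)
\leq C\|P_\lambda u\|_{s-1}+C\sum_l\|Au_l\|_{s-1},
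$$
with $C$ independent of $\ep$. We fix $\ep$ so small that the last sum is
absorbed. Then \eqref{eq:goal} holds for such $u$ and all $\lambda\in\Omega$.

For general $u$, apply this to $\chi_0u$, where $\chi_0$ is supported in the
collar and equals $1$ near $Y$. The commutator $[P_\lambda,\chi_0]$ has order
one in $(\pa,\lambda)$ and compact support in $X^\circ$. So for some
$\chi_1\in\CI_c(X^\circ)$,
$$
\|u\|_s\leq C\big(\|P_\lambda u\|_{s-1}+\|\chi_1u\|_s\big).
$$
Choose a metric $\tilde g$ on $\tilde X$ equal to $x^2g_0$ near
$\supp\chi_1$. There $P_\lambda-(\Delta_{\tilde g}+\tau^2)$ has norm
$\cO(\tau)$ from $\|\cdot\|_{t-1}$ to $\|\cdot\|_{t-2}$, for any $t$. Hence,
if $\chi_2\in\CI_c(X^\circ)$ equals $1$ near $\supp\chi_1$,
$$
\|\chi_1u\|_t\leq C\|(\Delta_{\tilde g}+\tau^2)\chi_1u\|_{t-2}
\leq C\big(\|P_\lambda u\|_{t-2}+\tau\|\chi_2u\|_{t-1}\big).
$$
Use this for $t=s,s-1,\dots$ with successively larger cutoffs. After
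$j\geq s$ steps the last term is
$\tau^j\|\chi u\|_{s-j}\leq C\tau^s\|\chi u\|_0$, which proves
\eqref{eq:global}.

Now put $v=\chi u$ and $w=x^{(n-1)/2}v$. By \eqref{eq:P}, with the complex
bilinear extension of the dual metric,
$$
\langle P_\lambda v,v\rangle=\int\Big((dw+\lambda w\,d\phi,\,
d\bar w-\lambda\bar w\,d\phi)_{g_0}
+\big(\lambda^2-\tfrac{(n-1)^2}4\big)|w|^2\Big)|dg_0|.
$$
The coefficient of the first power of $\lambda$ is purely imaginary, so
$$
\re\big(\bar\lambda\langle P_\lambda v,v\rangle\big)=\re\lambda\int
\Big(|dw|_{g_0}^2+\big(|\lambda|^2(1-|d\phi|_{g_0}^2)
-\tfrac{(n-1)^2}4\big)|w|^2\Big)|dg_0|.
$$
For large $\re\lambda$ the right side is at least
$c\,\tau^2\re\lambda\,\|v\|_0^2$, by \eqref{eq:phi}. Since $v$ is supported
in a fixed compact subset of $X^\circ$ and $1-s\leq s$, the left side is at
most
$C\tau\|P_\lambda v\|_{s-1}\|v\|_{1-s}
\leq C\tau^{2-2s}\|P_\lambda v\|_{s-1}\|v\|_s$. Thus
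$$
\tau^s\|\chi u\|_0\leq C(\re\lambda)^{-1/2}
\big(\|P_\lambda u\|_{s-1}+\|u\|_s\big).
$$
Inserting this in \eqref{eq:global} gives \eqref{eq:goal}.
\end{proof}

Let $\cX^s$ be the closure of $\CI(X)$ in the Hilbert space
$\{u\in H^s(X):P_0u\in H^{s-1}(X)\}$ with the graph norm. Then
$P_\lambda:\cX^s\to H^{s-1}(X)$ is bounded and polynomial in $\lambda$, and
estimates proved on $\CI(X)$ extend to $\cX^s$ by continuity.

\begin{thm}\label{thm:Fredholm}
For $s>\frac12$, the operators $P_\lambda:\cX^s\to H^{s-1}(X)$ are Fredholm
of index zero in $\re\lambda>\frac12-s$, and invertible for large
$\re\lambda$. The inverse is meromorphic in this half-plane, with poles of
finite rank.
\end{thm}

\begin{proof}
As $\delta$ is arbitrary, \eqref{eq:global} applies at each $\lambda$ in the
half-plane. For any $t\in\RR$ it gives
$$
\|u\|_{\cX^s}\leq C_{\lambda,t}\big(\|(P_\lambda+t)u\|_{H^{s-1}}
+\|u\|_{H^{\max(s-1,0)}}\big).
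$$
The inclusion $\cX^s\to H^{\max(s-1,0)}$ is compact. So all the operators
$P_\lambda+t$ have closed range and finite dimensional kernel, and they have
the same index. For large $t$, $P_0+t$ has dense range by
Lemma~\ref{lemma:onto}, so the index is $\geq0$. For large $\re\lambda$,
$P_\lambda$ is injective by \eqref{eq:goal}. Hence the index is zero, and
these $P_\lambda$ are invertible. The analytic Fredholm theorem completes the
proof.
\end{proof}

\subsection{Semiclassical estimates}
From now on in this section, $g_0$ is non-trapping.

\begin{thm}\label{thm:high}
For $\lambda\in\Omega$ with $|\lambda|$ large, $P_\lambda$ is invertible and
\begin{equation}\label{eq:high}
\|P_\lambda^{-1}f\|_{H^s_h}\leq Ch\|f\|_{H^{s-1}_h}.
\end{equation}
\end{thm}

\begin{proof}
The index is zero, so it suffices to prove \eqref{eq:goal} for these
$\lambda$ and $u\in\CI(X)$. If that fails, there are $\lambda_j\in\Omega$
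with $h=h_j\to0$, and $u_j\in\CI(X)$, such that
\begin{equation}\label{eq:contra}
\|u_j\|_{H^s_h}=1,\qquad\|h^2P_{\lambda_j}u_j\|_{H^{s-1}_h}=o(h).
\end{equation}
By Proposition~\ref{prop:global}, $\re\lambda_j$ is bounded, and we may
assume that it converges to some $a>\frac12-s$. Since
$\overline{P_\lambda u}=P_{\bar\lambda}\bar u$, we may also assume
$\re\sigma_j>0$. Then $\sigma_j=h^{-1}+ia+o(1)$.

The functions $w_j=x^{(n-1)/2}e^{\lambda_j\phi}u_j$ are locally bounded in
$H^s_h$ on $X^\circ$, and by \eqref{eq:P}
$$
(h^2\Delta_{g_0}-1-2iah)w_j=o(h)\quad\text{locally in}\ H^{s-1}_h.
$$
Pass to a subsequence with defect measure $\nu$, relative to $|dg_0|$. The
equation shows that $\nu$ is supported in $S^*X^\circ$, and that for
$B\in\Psic(X^\circ)$
$$
\frac ih\langle[h^2\Delta_{g_0},B]w_j,w_j\rangle
=4a\langle Bw_j,w_j\rangle+o(1).
$$
In the limit, $\int\sH_{|\zeta|^2_{g_0}}b\,d\nu=4a\int b\,d\nu$ for
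$b\in\CI_c(T^*X^\circ)$. The complete flow $\Phi_t$ is generated by
$\frac12\sH_{|\zeta|^2_{g_0}}$, so
\begin{equation}\label{eq:transport}
\int b\,d\nu=\int e^{2at}\,b\circ\Phi_{-t}\,d\nu,\qquad t\in\RR.
\end{equation}
By monotone convergence this holds for every smooth $b\geq0$.

The defect measure of $u_j$ relative to $dm$ is
$\iota_*(x^2e^{-2a\phi}\nu)$. By \eqref{eq:defect}, the left side of
\eqref{eq:transport} is therefore finite for
$$
b=x^2e^{-2a\phi}\langle\zeta+d\phi\rangle^{2s},
$$
where the length is taken in a smooth metric on $X$. On the other hand,
Lemma~\ref{lemma:flow}(i) shows that for each $\alpha\in S^*X^\circ$ and
large $t$
$$
e^{2at}\,b(\Phi_{-t}\alpha)\geq c_\alpha\,e^{2at}e^{-2t}e^{2at}e^{4st}
=c_\alpha\,e^{4(s+a-1/2)t},\qquad c_\alpha>0.
$$
This tends to infinity, so Fatou's lemma forces $\nu=0$. By
\eqref{eq:defect}, $\|\chi u_j\|_{L^2}\to0$. But \eqref{eq:global},
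multiplied by $h^s$, and \eqref{eq:contra} give
$1\leq o(1)+C\|\chi u_j\|_{L^2}$, a contradiction.
\end{proof}

For $\alpha\in S^*X^\circ$ let $\gamma_-(\alpha)=\{\Phi_{-t}\alpha:t\geq0\}$.

\begin{thm}\label{thm:outgoing}
Let $K\subset X^\circ$ be compact. For $\lambda\in\Omega$ with $|\lambda|$
large, $P_\lambda^{-1}$ extends to distributions $f$ supported in $K$, and
\begin{equation}\label{eq:compact}
\|P_\lambda^{-1}f\|_{H^s_h}\leq C_Kh\|f\|_{H^{s-2}_h}.
\end{equation}
If $\re\sigma\to+\infty$ with $\im\sigma$ bounded, and $f$ is a polynomially
bounded family supported in $K$, then for $\alpha\in S^*X^\circ$
$$
\iota\gamma_-(\alpha)\cap\WFh^0(f)=\emptyset\quad\Longrightarrow\quad
\iota\alpha\notin\WFh^{-1}\big((h^2P_\lambda)^{-1}f\big).
$$
\end{thm}

\begin{proof}
Let $K'\subset X^\circ$ be a compact neighborhood of $K$. Over $K'$ the
operator $h^2P_\lambda$ is semiclassically elliptic outside a compact set of
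covectors, uniformly in $\lambda$. Let $B\in\Psic(X^\circ)$ be microlocally
the identity near its characteristic set over $K'$. The elliptic parametrix
is an operator $E$ of order $-2$, with kernel compactly supported in the
interior, such that
$$
f=h^2P_\lambda Ef+Bf+Sf
$$
for $f$ supported near $K$, where $S$ is smoothing and $\cO(h^\infty)$. For
smooth $f$ it follows that
\begin{equation}\label{eq:split}
(h^2P_\lambda)^{-1}f=Ef+(h^2P_\lambda)^{-1}(Bf+Sf).
\end{equation}
The right side extends continuously to distributions, and \eqref{eq:high}
gives \eqref{eq:compact}.

For the second claim we choose $B$ more carefully. Let $\alpha'$ be a zero of
$p$ over $K'$. By Lemma~\ref{lemma:flow}(ii), its trajectory crosses into
$\mu<0$; take a time $T$ slightly after the crossing. For a small compact
neighborhood $O\subset T^*X^\circ$ of $\alpha'$, the set
$\Gamma=\bigcup_{0\leq t\leq T}\exp(t\sH_p)O$ is compact, and
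$\exp(T\sH_p)O$ lies over $\tilde X\setminus X$. Shrinking $O$, we arrange
one of the following.
\begin{enumerate}
\item If $\alpha'\notin\iota\gamma_-(\alpha)$, then
$\iota\alpha\notin\Gamma$.
\item If $\alpha'\in\iota\gamma_-(\alpha)$, then $O\cap\WFh^0(f)=\emptyset$.
\end{enumerate}
The interiors of finitely many such sets $O_l$ cover the zeros of $p$ over
$K'$. So we can take $B=\sum B_l$ with $\WFh'(B_l)\subset O_l$.

Let $Q\in\Psic(\tilde X)$ have real principal symbol and agree with
$h^2P_\lambda$ microlocally near all the $\Gamma_l$. Put
$$
v_l=\frac ih\int_0^{T_l}e^{-itQ/h}B_lf\,dt,\qquad\text{so that}\qquad
Qv_l=B_lf-e^{-iT_lQ/h}B_lf.
$$
By Egorov's theorem, $v_l$ is $\cO(h^\infty)$ microlocally outside
$\Gamma_l$, and the last term is $\cO(h^\infty)$ on $X$. Hence
$h^2P_\lambda v_l=B_lf+\cO(h^\infty)$ in $\CI(X)$. Since
$v_l|_X\in\CI(X)\subset\cX^s$, \eqref{eq:high} and \eqref{eq:split} give
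$$
(h^2P_\lambda)^{-1}f=Ef+\sum_lv_l|_X+\cO(h^\infty)\quad\text{in}\ H^s_h(X).
$$
Microlocally near $\iota\alpha$, $Ef$ is $\cO(1)$ because $f$ is. In case (i)
$v_l$ is $\cO(h^\infty)$ there. In case (ii) $\|B_lf\|_{L^2}=\cO(1)$, so
$\|v_l\|_{L^2}=\cO(h^{-1})$.
\end{proof}

\section{Results for the conformally compact Laplacian}\label{sec:results}

It remains to undo the conjugation. The following statement contains
\cite[Theorem~5.1]{Vasy:AH}.

\begin{thm}\label{thm:main}
Let $g_0$ be an even conformally compact metric on the $n$-dimensional
manifold $X_0$, let $X=X_{0,\even}$, and let $x$ and $\phi$ be as in
\eqref{eq:metric} and \eqref{eq:phi}. The $L^2$ inverse $\cR(\sigma)$ of
$\Delta_{g_0}-\frac{(n-1)^2}4-\sigma^2$, defined for $\im\sigma\gg0$,
continues to a meromorphic family
$$
\cR(\sigma):\dCI(X_0)\to\dist(X_0),\qquad\sigma\in\Cx,
$$
whose singular Laurent coefficients have finite rank.

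Assume further that $g_0$ is non-trapping, and let $C_0>0$ and
$s>\frac12+C_0$.
\begin{enumerate}
\item For $\im\sigma>-C_0$ and $|\sigma|$ large, $\cR(\sigma)$ has no poles,
and
$$
\|x^{-(n-1)/2}e^{i\sigma\phi}\cR(\sigma)f\|_{H^s_{|\sigma|^{-1}}(X)}
\leq C|\sigma|^{-1}
\|x^{-(n+3)/2}e^{i\sigma\phi}f\|_{H^{s-1}_{|\sigma|^{-1}}(X)}.
$$
If also $\im\sigma<C_0$, then \eqref{eq:intro} holds.
\item For $f$ supported in a fixed compact subset of $X_0^\circ$, these
estimates hold with $s-2$ in place of $s-1$.
\item Let $\re\sigma\to+\infty$ with $\im\sigma$ bounded, and let
$h=|\sigma|^{-1}$. If $f$ is a polynomially bounded family supported in a
fixed compact subset of $X_0^\circ$, and $\WFh^0(f)$ does not meet the
backward geodesic from $\alpha\in S^*X_0^\circ$, then
$\alpha\notin\WFh^{-1}(h^{-2}\cR(\sigma)f)$.
\end{enumerate}
\end{thm}

In (iii), $h^{-2}\cR(\sigma)$ is the semiclassically normalized resolvent, so
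this is the outgoing property with a loss of $h^{-1}$. The conclusion holds
a fortiori for $\cR(\sigma)f$.

\begin{proof}
For any $s>\frac12$, and with $\lambda=-i\sigma$, we claim that
\begin{equation}\label{eq:resolvent}
\cR(\sigma)f=x^{(n-1)/2}e^{\lambda\phi}P_\lambda^{-1}
\big(x^{-(n+3)/2}e^{-\lambda\phi}f\big),\qquad f\in\dCI(X_0),
\end{equation}
when $\re\lambda$ is large. Write the right side as
$w=x^{(n-1)/2}e^{\lambda\phi}u$, with $u\in\cX^s\subset L^2(X)$. By
\eqref{eq:P}, $(\Delta_{g_0}-\frac{(n-1)^2}4-\sigma^2)w=f$. Moreover,
$$
|w|^2\,|dg_0|=x^{-2}e^{2\phi\re\lambda}|u|^2\,dm
$$
is integrable for $\re\lambda\geq1$. As $g_0$ is complete, $\Delta_{g_0}$ is
essentially self-adjoint on $\CI_c(X^\circ)$. So $w$ lies in its domain, and
\eqref{eq:resolvent} follows.

The multiplications in \eqref{eq:resolvent} are entire families of maps
$\dCI(X_0)\to H^{s-1}(X)$ and $L^2(X)\to\dist(X_0)$. By
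Theorem~\ref{thm:Fredholm}, the right side is thus meromorphic in
$\im\sigma>\frac12-s$, with singular Laurent coefficients of finite rank. The
continuations for different $s$ agree by uniqueness, and letting
$s\to\infty$ covers $\Cx$.

Formula \eqref{eq:resolvent} also defines $\cR(\sigma)f$ whenever the norm of
$f$ in (i) is finite. The estimate in (i) is then Theorem~\ref{thm:high},
with $\delta=\min(1,s-\frac12-C_0)$. Since $\phi-\log x$ is real and smooth
on $X$, multiplication by $e^{\pm i\sigma(\phi-\log x)}$ is uniformly bounded
on each $H^t_h(X)$ when $\im\sigma$ is bounded. This gives \eqref{eq:intro}.
Part (ii) follows in the same way from \eqref{eq:compact}.

For (iii), take $s$ so large that the given $\lambda$ lie in $\Omega$. On
compact subsets of $X^\circ$, $e^{-\lambda\phi}$ is $e^{i\phi/h}$ times a
function which, like its reciprocal, is bounded with all derivatives. So the
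two multiplications in \eqref{eq:resolvent} move wave front sets by $\iota$
and by $\iota^{-1}$, and (iii) follows from Theorem~\ref{thm:outgoing}.
\end{proof}

\begin{rem}
The quantity $s+\im\sigma-\frac12$ appears twice in the proof. It is the
coefficient $\omega$ of Lemma~\ref{lemma:energy} after the shift
\eqref{eq:shift}, and it determines the growth rate along incoming geodesics
in Theorem~\ref{thm:high}. Its positivity is the threshold condition of the
radial estimates in \cite{Vasy:AH}.
\end{rem}

\begin{rem}
We have used that $P_\lambda$ is elliptic in $X^\circ$ and tangentially
elliptic at $Y$. The microlocal method of \cite{Vasy:KdS} does not need this,
and it also applies to problems such as the Kerr-de Sitter wave equation,
which the present argument does not address.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Burq}
N.~Burq, \emph{Semi-classical estimates for the resolvent in nontrapping
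geometries}, Int. Math. Res. Not. (2002), no.~5, 221--241.

\bibitem{CV}
F.~Cardoso and G.~Vodev, \emph{Uniform estimates of the resolvent of the
Laplace-Beltrami operator on infinite volume Riemannian manifolds. II},
Ann. Henri Poincar\'e \textbf{3} (2002), 673--691.

\bibitem{CH}
X.~Chen and A.~Hassell, \emph{Resolvent and spectral measure on non-trapping
asymptotically hyperbolic manifolds I: Resolvent construction at high
energy}, arXiv:1410.6881.

\bibitem{DR}
M.~Dafermos and I.~Rodnianski, \emph{The red-shift effect and radiation decay
on black hole spacetimes}, Comm. Pure Appl. Math. \textbf{62} (2009),
859--919.

\bibitem{DZ}
S.~Dyatlov and M.~Zworski, \emph{Mathematical theory of scattering
resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

\bibitem{GZ}
J.~Galkowski and M.~Zworski, \emph{Analytic hypoellipticity of Keldysh
operators}, arXiv:2003.08106.

\bibitem{GH}
G.~W. Gibbons and S.~W. Hawking, \emph{Action integrals and partition
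functions in quantum gravity}, Phys. Rev. D \textbf{15} (1977), 2752--2756.

\bibitem{Gui}
C.~Guillarmou, \emph{Meromorphic properties of the resolvent on
asymptotically hyperbolic manifolds}, Duke Math. J. \textbf{129} (2005),
1--37.

\bibitem{Hor}
L.~H\"ormander, \emph{The analysis of linear partial differential operators
III}, Springer, 1985.

\bibitem{MM}
R.~Mazzeo and R.~B. Melrose, \emph{Meromorphic extension of the resolvent on
complete spaces with asymptotically constant negative curvature},
J. Funct. Anal. \textbf{75} (1987), 260--310.

\bibitem{Mel}
R.~B. Melrose, \emph{Spectral and scattering theory for the Laplacian on
asymptotically Euclidian spaces}, Spectral and scattering theory (Sanda,
1992), Dekker, 1994, 85--130.

\bibitem{MSV}
R.~B. Melrose, A.~S\'a Barreto and A.~Vasy, \emph{Analytic continuation and
semiclassical resolvent estimates on asymptotically hyperbolic spaces},
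Comm. Partial Differential Equations \textbf{39} (2014), 452--511.

\bibitem{Vasy:AH}
A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic spaces and
high energy resolvent estimates}, Inverse problems and applications: Inside
Out II, MSRI Publ. 60, Cambridge Univ. Press; arXiv:1104.1376.

\bibitem{Vasy:KdS}
A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr-de
Sitter spaces (with an appendix by S.~Dyatlov)}, Invent. Math. \textbf{194}
(2013), 381--513.

\bibitem{Wang}
Y.~Wang, \emph{Resolvent and radiation fields on non-trapping asymptotically
hyperbolic manifolds}, arXiv:1410.6936.

\bibitem{War}
C.~M. Warnick, \emph{On quasinormal modes of asymptotically anti-de Sitter
black holes}, Comm. Math. Phys. \textbf{333} (2015), 959--1035;
arXiv:1306.5760.

\bibitem{Whi}
H.~Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10}
(1943), 159--160.

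\bibitem{Zw:book}
M.~Zworski, \emph{Semiclassical analysis}, Grad. Stud. Math. 138,
Amer. Math. Soc., 2012.

\bibitem{Zw:revisited}
M.~Zworski, \emph{Resonances for asymptotically hyperbolic manifolds: Vasy's
method revisited}, J. Spectr. Theory \textbf{6} (2016), 1087--1114.

\end{thebibliography}

\end{document}
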